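\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\be}{\boldsymbol{\eta}}

\title[The smallest structure group]{The smallest structure group for quasi-linear equations and systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

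\begin{abstract}
Linares, Otto and Tempelmayr constructed a regularity structure indexed by multi-indices, whose structure group comes from a Lie algebra of derivations. We determine, to all orders and for a general class of evolution systems, the smallest part of this structure that still carries the model. Its Lie algebra consists of the shifts and of the positive part of a Lie algebra generated by the plane-wave solutions of the linearized equation. The smallest structure again arises from a Hopf algebra and a comodule, and it accounts for all polynomial relations between the re-centering maps of smooth models.

For the scalar quasi-linear equation, we show that the multi-index model space is minimal exactly below homogeneity $2+\alpha$, and that below homogeneity $2$ the re-centering maps obey exactly one family of relations. At fixed order in the noise, the size of the model space drops from super-polynomial to polynomial.
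\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article, we determine how much of the regularity structure $(\mathsf A,\T,\G)$ of Linares, Otto and Tempelmayr \cite{LOT} is actually needed. This structure goes back to \cite{OSSW} and was designed for
\begin{equation}\label{ql}
(\partial_{x_2}-\partial_{x_1}^2)u=a(u)\partial_{x_1}^2u+\xi .
\end{equation}
One of its main attractions is that it is smaller than the tree-based structures of \cite{Ha,BHZ}. The main theorem of \cite{LOT} builds $\G$ from a Lie algebra with one basis element for every admissible monomial tilt, and describes it through a Hopf algebra and a comodule. We obtain such a description for a substructure $(\mathsf A_\circ,\T_\circ,\G_\circ)$ that still carries the model, and we prove that nothing smaller does. The result holds for systems in any dimension, with multiplicative noise and counter-terms, and for solutions of negative regularity.

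\medskip

Our generators are read off from the equation. We linearize around a general background, force by a plane wave, and split the solution into homogeneous components. Each component is an infinitesimal tilt. These tilts generate a graded Lie algebra, and its positive part, together with the shifts, is the Lie algebra of $\G_\circ$. The reason is that a noise of low frequency acts on the rest of the solution through these tilts. The prototype is the case of driven ODEs: by the theorems of Chen and Chow \cite{Chen,Chow}, truncated signatures of smooth paths fill the group generated by the letters, which is the basis of geometric rough paths \cite{Lyons}. For PDEs, generators of negative degree are indispensable, although they do not belong to the Lie algebra of the structure group.

\medskip

The construction of \cite{LOT} has been extended to general semi-linear equations by Bruned and Linares \cite{BL}, and to a Yang--Mills system by Sevostyanov \cite{Se}. It has been recast in terms of post-Lie and Novikov algebras in \cite{BK,JZ,BD}. Bruned and Laubie \cite{BLa} study combinatorial index sets between trees and multi-indices, and Bruned and Katsetsiadis \cite{BK2} identify the tree-based Hopf algebra with a quotient of a shuffle algebra. These works do not determine the relations satisfied by the model. Some redundancy is visible in \cite[Subsection 7.4]{LOT}, and Gerencs\'er \cite{Ge} found integration by parts identities between renormalization constants that are akin to \eqref{hidden} below. We take the algebraic passage from a pre-model to the centered model from \cite{LO}. Its interpretation as a Birkhoff factorization is due, for trees, to Bruned and Ebrahimi-Fard \cite{BEF}. Expanding in a small frequency is a standard device in symbol calculus and quantum field theory.

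\medskip

Let us state the limits of the result. The models are those built with the exact causal inverse of a homogeneous operator from smooth, compactly supported noises and counter-terms. Since $\T_\circ^*$ and $\G_\circ$ are closed, they also accommodate all coefficient-wise limits of such models. We do not prove that the stationary model of \cite{LOTT} is such a limit. Moreover, $\T_\circ$ is given by generators rather than by a monomial basis, and we claim no pre-Lie structure on its Lie algebra.

\section{Motivation and interpretation of the main result}

\subsection{The $(a,p)$-space}\label{S:ap}
Space-time is $\R^d$, with time $x_d$. We fix a scaling $\mathfrak s\in\N^d$ and set $|\n|=\sum_j\mathfrak s_jn_j$ and $\delta_\lambda x=(\lambda^{\mathfrak s_j}x_j)_j$. The unknown $u=(u_i)_{i\in I}$ has finitely many components. There are finitely many nonlinearities $a_\nu$, which depend on the components in a subset $I_0\subset I$.\footnote{For $I_0=\emptyset$ they are coupling constants.} As in \cite{LOT}, our variables are the coefficients of
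\[
a_\nu(u)=\sum_{k\in\N_0^{I_0}}\z_{\nu,k}u^k,\qquad p_i(x)=\sum_{\n\in\N_0^d}\z_{i,\n}x^\n .
\]
For $i\in I_0$ constants are modded out: $\z_{i,\0}$ is not a variable and stands for $0$.

Given $N_i\in\N$, $M_\nu\in\mathbb Z$ and $\alpha_i,\theta_\nu\in\R$, we define two additive gradings of the monomials $\z^\gamma$ by
\begin{align*}
[\z_{i,\n}]&=-N_i, & [\z_{\nu,k}]&=M_\nu+\textstyle\sum_ik_iN_i,\\
\wt(\z_{i,\n})&=|\n|-\alpha_i, & \wt(\z_{\nu,k})&=\theta_\nu+\textstyle\sum_ik_i\alpha_i .
\end{align*}
Let $\Lambda$ be the algebra of formal power series on whose support $[\cdot]$ is bounded below. The coefficients of an element of $\Lambda^I$ are indexed by pairs $\beta=(i,\gamma)$, which have an order in the noise and a homogeneity
\[
N(\beta):=[\gamma]+N_i,\qquad|\beta|:=\wt(\gamma)+\alpha_i .
\]
Let $\tilde\T^*_i\subset\Lambda$ consist of the series supported on $N(i,\gamma)\ge1$, and set
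\[
\bar\T_i^*:=\textstyle\prod_\n\R\z_{i,\n},\qquad \T_i^*:=\bar\T^*_i\oplus\tilde\T^*_i,\qquad\T^*:=\prod_i\T_i^* .
\]
We use $\bar\T^*$ and $\tilde\T^*$ likewise. The model space $\T$ is the direct sum over the index set of $\T^*$. Closures refer to coefficient-wise convergence. By duality, a closed subspace of a product of lines is its own double annihilator, and its image under a continuous linear map is closed.

\subsection{The equation and its pre-model}
Let $\Phi$ be a smooth $\Lambda^I$-valued function of $x$, or a formal series in $x$, supported on $N(\beta)\ge0$. For a polynomial $F$ in our variables, $F[\Phi]$ is obtained by substituting
\[
\z_{i,\n}\mapsto\tfrac1{\n!}\partial_x^\n\Phi_i,\qquad
\z_{\nu,k}\mapsto\sum_{l\in\N_0^{I_0}}\tbinom{k+l}{k}\z_{\nu,k+l}\Phi^l .
\]
Thus $F$ is a differential expression in $u$ and in the derivatives of the $a_\nu$ at $u$. We consider systems
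\begin{equation}\label{sys}
E_i[u]:=L_i(\partial_x)u_i-F_i[u]=\xi_i,\qquad i\in I,
\end{equation}
where $\xi_i=0$ unless $i$ lies in a given subset $I_\xi$. We assume:
\begin{itemize}
\item[(A1)] $L_i$ is a real polynomial with $L_i(\delta_\lambda\eta)=\lambda^{\varsigma_i}L_i(\eta)$, where $\varsigma_i>0$ for $i\in I_0$. Moreover, $\inf_{\mathcal C}|L_i|>0$ on $\mathcal C:=e_d+\mathrm i\R^d$.
\item[(A2)] Every monomial $\z^\gamma$ of $F_i$ contains some $\z_{\nu,k}$, and has $[\gamma]=-N_i$ and $\wt(\gamma)=\varsigma_i-\alpha_i$.
\end{itemize}
Only for part \textit{ii)} of the theorem we need subcriticality:
\begin{itemize}
\item[(A3)] The set $\mathsf A$ of homogeneities of $\T$ is bounded below and locally finite.
\end{itemize}
Equation \eqref{ql} is the case $I=I_0=\{1\}$, $N_1=1$, $\alpha_1=\alpha>0$, $M_\nu=\theta_\nu=0$ and $F=2\z_0\z_{(2,0)}$; then $\T$ is the model space of \cite{LOT}. The $\Phi^4$ equation is the case $I_0=\emptyset$, $F=\z_\nu\z_\0^3$, $M_\nu=2$, $\theta_\nu=2+2\alpha$, for which (A3) holds if $\alpha>-1$. Multiplicative noises and counter-terms are treated in Subsection \ref{S:mult}.

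\medskip

Let $\mathcal F$ be the algebra of smooth $f$ that vanish for $x_d\ll0$ and for which $e^{-tx_d}f$ is a Schwartz function for all $t>0$. By (A1) and the Fourier--Laplace transform, $L_i$ is a bijection of $\mathcal F$. For $\xi\in C_c^\infty$, the pre-model $\mathbf\Pi=p+v$ is defined by
\begin{equation}\label{pre}
E[p+v]=E[p]+\xi,\qquad v_\beta\in\mathcal F .
\end{equation}
By (A2), this expresses $L_iv_{(i,\gamma)}$ through finitely many $v_{(i',\gamma')}$ with $\z^{\gamma'}$ a proper divisor of $\z^\gamma$. We refer to this as \emph{triangularity}. It yields a unique solution $v=v[\xi]$. Inductively, $v_\beta$ is homogeneous of degree $N(\beta)$ in $\xi$ when $\xi_i$ is given the degree $N_i$. Hence $v$ has values in $\tilde\T^*$.

\subsection{Actions of shift and tilt}
A \emph{jet} is a formal series $J=\sum_\n J^{(\n)}x^\n$ with $J^{(\n)}\in\tilde\T^*$. It is a \emph{tilt} if every $J_\beta$ is a polynomial in $x$. The coordinate $J_\beta^{(\n)}$ has \emph{degree} $|\beta|-|\n|$. A jet is called positive (non-positive) if all its non-zero coordinates have positive (non-positive) degree. Positive jets are tilts. The \emph{shift} by $h\in\R^d$ is $s_h:=p(\cdot+h)-p$.

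For $\pi=s_h+\varpi$, with $\varpi$ a tilt, we set
\begin{equation}\label{act}
\Gamma_\pi^*F:=F[p+\pi](0),\qquad
(\pi\cdot\Phi)_i:=\Gamma_\pi^*\Phi_i+\begin{cases}\pi_i^{(\0)}&i\in I_0,\\0&i\notin I_0,\end{cases}
\end{equation}
and $\pi\circ\pi':=\pi+\Gamma_\pi^*\pi'$. We abbreviate $S_h^*:=\Gamma^*_{s_h}$. Let $\G$ be the set of all $g=s_h+\varpi$ with $\varpi$ positive. For \eqref{ql}, this is the structure group of \cite{LOT}.

We shall see in Subsection \ref{S:fact} that for every $x$ there is a unique positive tilt $b_x$ such that the \emph{centered model}
\[
\Pi_x:=g_x^{-1}\cdot\mathbf\Pi,\qquad g_x:=s_x\circ b_x,
\]
agrees with $p(\cdot-x)$ at $x$ to the prescribed order:
\begin{equation}\label{cent}
\partial^\n\big(\Pi_x-p(\cdot-x)\big)_\beta(x)=0\qquad\mbox{for }|\n|<|\beta| .
\end{equation}
The re-centering maps $g_{xy}:=g_x^{-1}\circ g_y$ satisfy $\Pi_x=g_{xy}\cdot\Pi_y$.\footnote{This affine action becomes linear once the constants are adjoined, cf.\ \cite[Subsection 5.3]{LOT}.}

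\subsection{Seeking the generators}
Every tilt $\pi$ gives rise to an \emph{infinitesimal tilt} $X$, which we identify with $\pi=:\pi_X$. It acts on $\Lambda$ as the derivation $\frac{d}{dt}|_{t=0}\Gamma^*_{t\pi}$. Infinitesimal tilts form a Lie algebra with an exponential map, see Subsection \ref{S:inf}. The infinitesimal shifts are $\partial_j:=\frac{d}{dh_j}|_{h=0}S_h^*$.

Let $\ell\in I_\xi$, let $\mathbf e_\ell\in\R^I$ be the unit vector, and let $\eta\in\R^d$ satisfy $L_i(\eta)\ne0$ for all $i$. By triangularity, the linearized equation
\begin{equation}\label{lin}
E'[p]\,w=e^{\eta\cdot x}\mathbf e_\ell
\end{equation}
has a unique solution $w=w_\ell(\eta)$ whose components are polynomial multiples of $e^{\eta\cdot x}$. We split its Taylor series at $x=0$ into the parts $\pi_{\ell,r}(\eta)$ of degree $\alpha_\ell-\varsigma_\ell-r$, where $r\in\mathbb Z$ by Lemma \ref{L:gen}. These parts are tilts, and we call the corresponding $X_{\ell,r}(\eta)$ the \emph{generators}.

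Let $\g$ be the Lie algebra they generate, and let $\g_+$ be the span of its homogeneous elements of positive degree. Let $\V_i\subset\tilde\T_i^*$ be the closed span of all
\begin{equation}\label{V}
X_1\cdots X_j\,\pi^{(\n)}_{X_0,i},\qquad j\ge0,\quad \n\in\N_0^d,\quad X_0,\dots,X_j\mbox{ generators}.
\end{equation}
We define
\begin{gather*}
\mathsf L_\circ:=\mathrm{span}\{\partial_j\}_j\oplus\g_+,\qquad
\G_\circ:=\{s_h\circ\exp X\,|\,h\in\R^d,\ X\in\overline{\g_+}\},\\
\T^*_{\circ,i}:=\bar\T^*_i\oplus\V_i,\qquad\T_\circ^*:=\textstyle\prod_i\T^*_{\circ,i}.
\end{gather*}

\subsection{Main result}
Parts \textit{i)}--\textit{iii)} below correspond to the three parts of \cite[Theorem 2.1]{LOT}. Part \textit{iv)} states that they are optimal.

\begin{theorem}\label{T1}
Assume \textup{(A1)} and \textup{(A2)}.

i) $(\G,\circ)$ is a group. It acts by algebra automorphisms $\Gamma_g^*$ of $\Lambda$, which preserve $\T^*$ and are given by the exponential formula \eqref{expf}. The set $\G_\circ$ is a closed subgroup that preserves $\T_\circ^*$.

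\smallskip
ii) $\T_\circ^*$ is the dual of a graded quotient $\T_\circ$ of $\T$ that retains the polynomial sector. For $g\in\G_\circ$, the map $\Gamma_g^*$ is the transpose of some $\Gamma_g\in\mathrm{End}(\T_\circ)$, and $\Gamma_g-\mathrm{id}$ strictly lowers the homogeneity. Hence, under \textup{(A3)} and with $\mathsf A_\circ\subset\mathsf A$ the homogeneities of $\T_\circ$, the triple $(\mathsf A_\circ,\T_\circ,\G_\circ)$ is a regularity structure in the sense of \cite{LOT}.

\smallskip
iii) The polynomials in $(h,\varpi)$, restricted to $\G_\circ$, form a Hopf algebra $\T^+_\circ$. It is a free commutative algebra, it is in non-degenerate Hopf pairing with $\mathrm U(\mathsf L_\circ)$, and $\G_\circ=\mathrm{Alg}(\T_\circ^+,\R)$. The action on $\T_\circ$ comes from a coaction $\Delta\colon\T_\circ\to\T_\circ^+\otimes\T_\circ$, which intertwines with the coproduct as in \eqref{inter}.

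\smallskip
iv) Let $\xi$ range over $C_c^\infty$ and $x,y$ over $\R^d$. Then
\begin{itemize}
\item[a)] $\T^*_{\circ,i}$ is the closed span of the values $\Pi_{x,i}(y)$;
\item[b)] a polynomial in $(h,\varpi)$ vanishes on all $g_{xy}$ if and only if it vanishes on $\G_\circ$;
\item[c)] $\G_\circ$ is the closure of the group generated by the $g_{xy}$.
\end{itemize}
\end{theorem}

Minimality is not confined to multi-indices. Suppose that the model factors through a linear map $\phi$, independent of $\xi$, from $\T$ to any other model space, for instance one spanned by trees. By a), $\ker\phi$ annihilates $\T_\circ^*$, so $\T_\circ$ is a quotient of $\phi(\T)$.

For \eqref{ql} we can compare the two structures explicitly. Here $|\beta|=\alpha N(\beta)+m(\beta)$, where $m(\beta):=\sum_\n|\n|\beta(\n)$. A prime denotes $d/d\z_0$.

\begin{theorem}\label{T2}
Consider \eqref{ql} with $\alpha>0$.

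i) The quotient map $\T\to\T_\circ$ is injective in all homogeneities below $2+\alpha$. It is not injective in homogeneity $2+\alpha$.

\smallskip
ii) Let $\alpha<1$. Denote by $\varphi$ the part of $\varpi^{(\0)}$ in $\R[[\z_0]]$, and by $\psi\,\z_1\z_{(1,0)}$ the part of $\varpi^{(1,0)}$ in $\R[[\z_0]]\,\z_1\z_{(1,0)}$. A family $(h,\{\varpi_\beta^{(\n)}\}_{|\n|<|\beta|<2})$ comes from an element of $\G_\circ$ if and only if
\begin{equation}\label{hidden}
\psi=\big((1+\z_0)\varphi'\big)' .
\end{equation}

iii) Fix $N\ge1$. The number of multi-indices with $N(\beta)=N$, $m(\beta)=m$ and no factor $\z_0$ is at least the number of partitions of $m$. In $\T_\circ$ they span a space of dimension at most $C_N(1+m)^{4N+2}$.

\smallskip
Statements i) and ii) persist when counter-terms are added as in Subsection \ref{S:mult}.
\end{theorem}

\subsection{Outline of the paper}
Section \ref{S3} constructs the group and the Lie algebra, and proves parts \textit{i)} and \textit{ii)} of Theorem \ref{T1}. Section \ref{S4} proves part \textit{iii)}. Section \ref{S5} is the core of the paper: it identifies all relations satisfied by the pre-model and deduces part \textit{iv)}. Section \ref{S6} is devoted to Theorem \ref{T2}.

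\section{The Lie algebra structure}\label{S3}

\subsection{The ambient group $\G$}
We need tilts of arbitrary degree, and systems, so we reprove the basic facts of \cite{LOT} in this generality. Set $D_i^{(\n)}:=\partial_{\z_{i,\n}}$, except that $D_i^{(\0)}:=\sum_{\nu,k}(k_i+1)\z_{\nu,k+e_i}\partial_{\z_{\nu,k}}$ for $i\in I_0$. These derivations commute. On monomials, \eqref{act} is Taylor's formula
\begin{equation}\label{expf}
\Gamma_\pi^*=\sum_{j\ge0}\frac1{j!}\sum_{(i_1,\n_1),\dots,(i_j,\n_j)}
\pi^{(\n_1)}_{i_1}\cdots\pi^{(\n_j)}_{i_j}D^{(\n_j)}_{i_j}\cdots D^{(\n_1)}_{i_1}.
\end{equation}

\begin{lemma}\label{L:amb}
Let $\pi=s_h+\varpi$ with $\varpi$ a tilt.

i) Given $\gamma'$ and $c$, the monomial $\z^{\gamma'}$ occurs in $\Gamma_\pi^*\z^\gamma$ for only finitely many $\gamma$ with $[\gamma]\ge c$. Thus $\Gamma_\pi^*$ extends to an algebra endomorphism of $\Lambda$. It preserves $\T_i^*$ and $\tilde\T^*_i$.

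ii) We have $\pi\cdot p=p+\pi$ and
\begin{equation}\label{cov}
\Gamma_\pi^*\big(F[\Phi]\big)=F[\pi\cdot\Phi],\qquad\Gamma_\pi^*\big(E[\Phi]\big)=E[\pi\cdot\Phi].
\end{equation}

iii) These $\pi$ form a group under $\circ$, and \eqref{act} defines actions of this group. In terms of $(h,\varpi)$,
\begin{equation}\label{law}
(h,\varpi)\circ(h',\varpi')=\big(h+h',\ \varpi(\cdot+h')+\Gamma_\pi^*\varpi'\big).
\end{equation}
Both $\G$ and the non-positive tilts are subgroups.

iv) On $\G$, the finite set in i) can be chosen independently of $\pi$. The matrix entries of $\Gamma_\pi^*$ are polynomials in $(h,\varpi)$, and $\Gamma_\pi^*-\mathrm{id}$ strictly raises $\wt$.
\end{lemma}

\begin{proof}
Every factor $\z_{\nu,k}$ of $\z^\gamma$ produces a factor $\z_{\nu,k+l}$ of $\z^{\gamma'}$. This leaves finitely many choices for the product of these factors. Every factor $\z_{i,\n}$ produces a divisor of $\z^{\gamma'}$ that occurs in $\z_{i,\n}+\pi_i^{(\n)}$. Since the $\pi_\beta$ are polynomials, this is possible for finitely many $(i,\n)$ only. The number of such factors is bounded, because $[\gamma]\ge c$ and $N_i\ge1$. Furthermore, $\Gamma_\pi^*$ does not lower $[\cdot]$, and $\z_{i,\n}+\pi^{(\n)}_i\in\T_i^*$. This proves \textit{i)}.

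On $\G$, the degree of $\pi_\beta$ is less than $|\beta|$, so the bounds above are uniform. On each variable, $\Gamma_\pi^*-\mathrm{id}$ raises $\wt$. This gives \textit{iv)}.

The identity $\pi\cdot p=p+\pi$ is immediate. It suffices to check the first identity in \eqref{cov} on the variables. It is clear for $\z_{i,\n}$, and it is the binomial formula for $\z_{\nu,k}$. The second identity follows since $L_i$ annihilates constants for $i\in I_0$.

By \textit{ii)}, $\Gamma^*_\pi\Gamma^*_{\pi'}F=F[p+\pi+\Gamma^*_\pi\pi'](0)=\Gamma^*_{\pi\circ\pi'}F$. This implies that $\circ$ is associative and that \eqref{act} defines actions. Applying $\pi$ to $p+\pi'=p(\cdot+h')+\varpi'$ gives \eqref{law}. We have $\pi=s_h\circ(S^*_{-h}\varpi)$, so it remains to invert tilts. For a tilt, $\Gamma_\varpi^*-\mathrm{id}$ strictly raises $[\cdot]$. Hence $\varpi+\Gamma^*_\varpi\varpi'=0$ can be solved by induction in $N(\beta)$, and $\varpi'$ is a tilt by \textit{i)}. The subgroup statements follow from \textit{iv)} and from the fact that a non-positive tilt does not raise $\wt$.
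\end{proof}

\subsection{Infinitesimal tilts}\label{S:inf}
Tilts act on jets by $\pi\circ J:=\pi+\Gamma_\pi^*J$, so that $\pi\cdot(p+J)=p+\pi\circ J$. Infinitesimally, $X=\sum_{i,\n}\pi^{(\n)}_{X,i}D_i^{(\n)}$ acts by $J\mapsto\pi_X+XJ$. The commutator of two such affine maps is of the same form, with
\begin{equation}\label{br}
\pi_{[X,Y]}=X\pi_Y-Y\pi_X .
\end{equation}
The bracket adds degrees, and it adds orders in the noise. Differentiating \eqref{cov} gives
\begin{equation}\label{icov}
X\big(E[p+J]\big)=E'[p+J](\pi_X+XJ),
\end{equation}
and the same for every $F$.

We set $\exp X:=\sum_{j\ge1}\frac1{j!}X^{j-1}\pi_X$. The tilt $\pi_t=\exp(tX)$ solves $\dot\pi_t=\pi_X+X\pi_t$, so \eqref{icov} gives $\Gamma^*_{\exp X}=e^X$. Thus $\exp X$ is the exponential of the affine map $X$. Since $X$ raises $N(\beta)$, the Baker--Campbell--Hausdorff series is finite in each coordinate. For the same reason, $\exp$ is a polynomial bijection of the space of positive tilts, with polynomial inverse.

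By \eqref{law}, conjugation of a tilt by $s_h$ is the linear map $\pi\mapsto(S_h^*\pi)(\cdot-h)$. Hence
\begin{equation}\label{ad}
\pi_{[\partial_j,X]}=\partial_j\pi_X-\partial_{x_j}\pi_X .
\end{equation}

\subsection{The generators, $\G_\circ$ and $\T_\circ$}
Let $f_r$ be the coefficient of $\lambda^r$ in $e^{\delta_\lambda\eta\cdot x}$. It is a real polynomial in $x$, and it vanishes for $r<0$.

\begin{lemma}\label{L:gen}
The coordinates of $w_\ell(\eta)$ are rational in $\eta$, and
\begin{gather}
w_\ell(\delta_\lambda\eta)=\sum_{r\in\mathbb Z}\lambda^r\pi_{\ell,r}(\eta),\qquad E'[p]\,\pi_{\ell,r}(\eta)=f_r\mathbf e_\ell,\label{laur}\\
\partial_{x_j}w_\ell=(\eta_j+\partial_j)w_\ell,\qquad[\partial_j,X_{\ell,r}(\eta)]=-\eta_jX_{\ell,r-\mathfrak s_j}(\eta).\label{shift}
\end{gather}
\end{lemma}

\begin{proof}
Rationality follows from triangularity. Consider the rescaling $\hat\Phi_\beta(x):=\lambda^{-|\beta|}\Phi_\beta(\delta_\lambda x)$, which fixes $p$. By (A1) and (A2) we have
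\[
E[\hat\Phi]_{(i,\gamma)}(x)=\lambda^{\varsigma_i-\alpha_i-\wt(\gamma)}E[\Phi]_{(i,\gamma)}(\delta_\lambda x).
\]
Uniqueness in \eqref{lin} thus gives $w_\ell(\delta_\lambda\eta)=\lambda^{\alpha_\ell-\varsigma_\ell}\hat w_\ell(\eta)$. So a coordinate of degree $\alpha_\ell-\varsigma_\ell-r$ is homogeneous of degree $r$ in $\eta$. Being rational, it vanishes unless $r\in\mathbb Z$. This is the first identity in \eqref{laur}, and the second follows by expanding \eqref{lin} in $\lambda$.

By \eqref{cov}, both $S_h^*w_\ell$ and $e^{-\eta\cdot h}w_\ell(\cdot+h)$ solve \eqref{lin} with $p$ replaced by $p(\cdot+h)$. Hence they agree. Differentiating in $h$ gives the first identity in \eqref{shift}. The second follows from it by \eqref{laur} and \eqref{ad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} i) and ii)]
The statements on $\G$ are in Lemma \ref{L:amb}. The bracket is continuous on positive tilts, so $\overline{\g_+}$ is a Lie algebra. Hence $\G_+:=\exp\overline{\g_+}$ is a group, and it is the zero set of a family of polynomials. By \eqref{shift}, $\mathrm{ad}\,\partial_j$ preserves $\g$; since it raises the degree, it preserves $\g_+$. Therefore $\mathsf L_\circ$ is a Lie algebra, the shifts normalize $\G_+$, and $\G_\circ=\R^d\ltimes\G_+$ is a closed subgroup of $\G$.

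By \eqref{V} and \eqref{br}, $\V_i$ is invariant under $\g$ and contains $\pi^{(\n)}_{X,i}$ for all $X\in\g$. By \eqref{ad} and \eqref{shift}, it is invariant under $\partial_j$, and hence under $S_h^*$. It follows that for $g=(h,\varpi)\in\G_\circ$,
\begin{equation}\label{inv}
\Gamma_g^*\V_i\subset\V_i,\qquad\varpi_i^{(\n)}\in\V_i .
\end{equation}
Together with $\Gamma^*_g\z_{i,\n}=\z_{i,\n}+s_{h,i}^{(\n)}+\varpi_i^{(\n)}$, this shows that $\T_\circ^*$ is invariant.

The space $\T_\circ^*$ is the closed span of homogeneous elements, and it contains $\bar\T^*$. So it is the dual of the graded space $\T_\circ:=\T/(\T_\circ^*)^\perp$, into which the polynomial sector injects. By Lemma \ref{L:amb}, $\Gamma_g^*$ has a transpose $\Gamma_g$ on $\T$ such that $\Gamma_g-\mathrm{id}$ lowers the homogeneity. For $g\in\G_\circ$ it descends to $\T_\circ$.
\end{proof}

\section{The Hopf algebra structure}\label{S4}

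\subsection{The Hopf algebra $\T^+$}
Let $\T^+$ be the algebra of polynomials in the coordinates $h_j$ and $\varpi_\beta^{(\n)}$ of $\G$. By Lemma \ref{L:amb}, the group law, the inverse and the matrix entries of $\Gamma_g$ are polynomial. Hence
\[
(\Delta^+Q)(g,g'):=Q(g\circ g'),\qquad(g\otimes\mathrm{id})\Delta\tau:=\Gamma_g\tau
\]
make $\T^+$ a Hopf algebra and $\T$ a comodule. If $h_j$ is given the degree $\mathfrak s_j$, then $\T^+$ is graded, and all its generators have positive degree. For $\tau\in\T$, define $\mathcal J_\n\tau\in\T^+$ by $(\mathcal J_\n\tau)(g):=\n!\langle\varpi^{(\n)},\tau\rangle$. Applying $\partial_x^\n$ at $x=0$ to \eqref{law} gives the intertwining relation of \cite{LOT}:
\begin{equation}\label{inter}
\Delta^+\mathcal J_\n\tau=(\mathrm{id}\otimes\mathcal J_\n)\Delta\tau+\sum_\m\mathcal J_{\n+\m}\tau\otimes\frac{h^\m}{\m!}.
\end{equation}

\subsection{The quotient $\T_\circ^+$ and the pairing with $\mathrm U(\mathsf L_\circ)$}
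\begin{proof}[Proof of Theorem \ref{T1} iii)]
Since $\G_\circ$ is a subgroup, $\T_\circ^+$ is a Hopf quotient of $\T^+$. The map $(h,X)\mapsto s_h\circ\exp X$ is a polynomial change of coordinates on $\G$ that turns $\G_\circ$ into a closed linear subspace. Hence $\T_\circ^+$ is a polynomial algebra whose characters are the points of $\G_\circ$. By \eqref{inv}, $\Delta$ and $\mathcal J_\n$ descend to $\T_\circ$ and $\T_\circ^+$, and so does \eqref{inter}.

With $\exp(t\partial_j):=s_{te_j}$, the usual Hopf pairing of an enveloping algebra with functions on the group is
\begin{equation}\label{pair}
\langle X_1\cdots X_j,Q\rangle:=\partial_{t_1}\cdots\partial_{t_j}\big|_{t=0}\,Q\big(\exp(t_1X_1)\circ\cdots\circ\exp(t_jX_j)\big).
\end{equation}
Suppose that $Q$ pairs to zero with $\mathrm U(\mathsf L_\circ)$. By Taylor's formula, $Q(s_h\circ\exp X)=0$ for $X\in\g_+$, and by continuity $Q$ vanishes on $\G_\circ$. Conversely, let $U\neq0$ have order $j$ in the Poincar\'e--Birkhoff--Witt filtration. Its pairing with a product of $j$ coordinates is the value of its symbol in $\mathrm S^j(\mathsf L_\circ)$ on their differentials. These differentials separate the points of $\mathsf L_\circ$, so one such pairing is non-zero.
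\end{proof}

\section{The group generated by the model}\label{S5}

\subsection{The relations of the pre-model}
Let $\mathcal O$ be the algebra of polynomials in the coordinates of a jet. We evaluate $P\in\mathcal O$ on a function by taking its Taylor series at $0$. The ideal of \emph{relations} is
\[
\mathcal I:=\{P\in\mathcal O\,|\,P(v[\xi])=0\mbox{ for all }\xi\in C_c^\infty\}.
\]
An infinitesimal tilt $X$ defines the derivation $(\hat XP)(J):=dP(J)(\pi_X+XJ)$ of $\mathcal O$. Since tilts are jets, \eqref{pair} also pairs $\mathrm U(\g)$ with $\mathcal O$, and
\[
\langle X_1\cdots X_j,P\rangle=(\hat X_j\cdots\hat X_1P)(0).
\]

\begin{proposition}\label{P:rel}
$\mathcal I$ is the annihilator of $\mathrm U(\g)$ in $\mathcal O$.
\end{proposition}

\begin{proof}
{\sc Step 1}. Symbols. Let $\epsilon_1,\dots,\epsilon_j$ be commuting variables with square zero, and let $\be=(\eta_1,\dots,\eta_j)$ be indeterminate frequencies. For $S\subset\{1,\dots,j\}$, write $\epsilon_S:=\prod_{m\in S}\epsilon_m$ and $\eta_S:=\sum_{m\in S}\eta_m$. Let $\mathcal E_j$ consist of the functions
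\[
\sum_{S\ne\emptyset}\epsilon_S\,e^{\eta_S\cdot x}q_S(x),
\]
where the $q_S$ are polynomials with coefficients rational in $\be$. This algebra is stable under derivatives and under multiplication by polynomials, and every $L_i$ is a bijection of it. So for $\bl\in I_\xi^j$ we can solve \eqref{pre} in $\mathcal E_j$ with the noise $\sum_m\epsilon_me^{\eta_m\cdot x}\mathbf e_{\ell_m}$. Call the solution $v_j$. Let $P^{\bl}(\be)$ be the coefficient of $\epsilon_1\cdots\epsilon_j$ in $P(v_j)$; for $j=0$ it is $P(0)$. Its denominators are products of factors $L_i(\eta_S)$, which by (A1) are bounded away from zero on $\mathcal C^j$.

Write $\xi_\ell(x)=\int_{\mathcal C}\hat\xi_\ell(\eta)e^{\eta\cdot x}d\eta$. Then
\begin{equation}\label{sup}
P(v[\xi])=\sum_{j\ge0}\frac1{j!}\sum_{\bl\in I_\xi^j}\int_{\mathcal C^j}P^{\bl}(\be)\,\hat\xi_{\ell_1}(\eta_1)\cdots\hat\xi_{\ell_j}(\eta_j)\,d\be,
\end{equation}
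where the sum is finite. Indeed, this superposition respects products, derivatives and multiplication by polynomials. It also respects $L_i^{-1}$, because $e^{-jx_d}$ times a $j$-linear term is a Schwartz function and $L_i$ is injective on such terms. So \eqref{sup} follows by induction along the triangularity.

The symbols $P^{\bl}(\be)$ are symmetric under simultaneous permutations of $\bl$ and $\be$. The transforms of complex test functions are dense in the Schwartz space of $\mathcal C$. By polarization, $P\in\mathcal I$ if and only if all $P^{\bl}$ vanish on $\mathcal C^j$, that is, identically.

\medskip
{\sc Step 2}. Separation of scales. Let $\bl=(\bl',\ell)$ and $\be=(\be',\eta)$. We claim that the Laurent expansion at $\lambda=0$ of the symbol is
\begin{equation}\label{sep}
P^{\bl}(\be',\delta_\lambda\eta)=\sum_{r}\lambda^r\,\big(\hat X_{\ell,r}(\eta)P\big)^{\bl'}(\be').
\end{equation}
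We have $v_j=v_{j-1}+\epsilon_jW$, where
\[
E'[p+v_{j-1}]\,W=e^{\eta\cdot x}\mathbf e_\ell
\]
and the components of $W-w_\ell(\eta)$ lie in $e^{\eta\cdot x}\mathcal E_{j-1}$, with coefficients that also depend on $\eta$. Replace $\eta$ by $\delta_\lambda\eta$ and expand each component, including its exponential factor, as $W=\sum_r\lambda^rW_r$. By \eqref{laur}, the coefficients satisfy
\begin{equation}\label{Wr}
E'[p+v_{j-1}]\,W_r=f_r\mathbf e_\ell,\qquad(W_r-\pi_{\ell,r})_\beta\in\mathcal E_{j-1}.
\end{equation}
By triangularity and the injectivity of $L_i$ on $\mathcal E_{j-1}$, these two conditions determine $W_r$.

Now apply $X=X_{\ell,r}(\eta)$ to the equation $E[p+v_{j-1}]=E[p]+\xi$. The noise does not depend on the variables $\z$, so $X$ annihilates it. Using \eqref{icov} on both sides, and then \eqref{laur}, we get
\[
E'[p+v_{j-1}](\pi_X+Xv_{j-1})=E'[p]\,\pi_X=f_r\mathbf e_\ell .
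\]
Moreover, $(Xv_{j-1})_\beta$ is a finite linear combination of components of $v_{j-1}$, so it lies in $\mathcal E_{j-1}$. Hence $W_r=\pi_X+Xv_{j-1}$. The coefficient of $\epsilon_j$ in $P(v_j)$ is $dP(v_{j-1})W$, and \eqref{sep} follows.

\medskip
{\sc Step 3}. Conclusion. A rational function vanishes if and only if its Laurent expansion does. So by \eqref{sep}, all symbols of $P$ of length $j$ vanish if and only if all symbols of length $j-1$ of all $\hat XP$ vanish, where $X$ runs through the generators. By induction, this holds if and only if $(\hat X_j\cdots\hat X_1P)(0)=0$ for all generators $X_1,\dots,X_j$. Words in the generators span $\mathrm U(\g)$, so Step 1 concludes the proof.
\end{proof}

\subsection{Re-centering as a factorization}\label{S:fact}
Every jet factors uniquely as
\begin{equation}\label{fact}
J=b(J)\circ J^-,\qquad b(J)\mbox{ positive},\quad J^-\mbox{ non-positive},
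\end{equation}
and the coordinates of $b(J)$ belong to $\mathcal O$. Indeed, \eqref{fact} reads $b+J^-=J-(\Gamma_b^*-\mathrm{id})J^-$. At a given order in the noise, the last term is a polynomial in the coordinates of $b$ and $J^-$ of lower order. So we may solve inductively.

By \eqref{cov} and uniqueness in \eqref{pre},
\begin{equation}\label{transl}
v[\xi](\cdot+x)=S_x^*\,v[\xi(\cdot+x)].
\end{equation}
This means $\mathbf\Pi[\xi](\cdot+x)=s_x\cdot\mathbf\Pi[\xi(\cdot+x)]$, whence $\Pi_x(\cdot+x)=p+b_x^{-1}\circ v[\xi(\cdot+x)]$. Therefore \eqref{cent} holds if and only if $b_x=b(v[\xi(\cdot+x)])$. We record that
\begin{equation}\label{past}
g_{xy}=b_x^{-1}\circ s_{y-x}\circ b_y,\qquad b_x=0\quad\mbox{for }x_d\ll0 .
\end{equation}
The second statement holds since, for $x_d\ll0$, the components of $v$ vanish near $x$. For a given finite set of coordinates, the threshold depends only on $\xi$; this is all we use.

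\begin{lemma}\label{L:pos}
Let $Q$ be a polynomial on the positive tilts. Then $Q(b(\cdot))\in\mathcal I$ if and only if $Q$ vanishes on $\G_+=\exp\overline{\g_+}$.
\end{lemma}

\begin{proof}
The Lie algebra $\g$ is graded, so it is the direct sum of the subalgebras $\g_+$ and $\g_{\le0}$. By the Poincar\'e--Birkhoff--Witt theorem, $\mathrm U(\g)=\mathrm U(\g_+)\mathrm U(\g_{\le0})$. If $g$ is a positive and $g'$ a non-positive tilt, then $b(g\circ g')=g$. In view of \eqref{pair}, this gives
\[
\big\langle U_+U_-,Q(b(\cdot))\big\rangle=\varepsilon(U_-)\,\langle U_+,Q\rangle
\quad\mbox{for }U_+\in\mathrm U(\g_+),\ U_-\in\mathrm U(\g_{\le0}),
\]
where $\varepsilon$ is the counit. By Proposition \ref{P:rel}, $Q(b(\cdot))\in\mathcal I$ if and only if $Q$ annihilates $\mathrm U(\g_+)$. As in Section \ref{S4}, this means that $Q$ vanishes on $\G_+$.
\end{proof}

\subsection{Optimality of $\T_\circ$ and $\G_\circ$}
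\begin{proof}[Proof of Theorem \ref{T1} iv)]
We start with b). The group $\G_+$ is the zero set of polynomials, so Lemma \ref{L:pos} gives $b_x\in\G_+$. By \eqref{past}, $g_{xy}\in\G_\circ$. Conversely, let $Q\in\T^+$ vanish on all $g_{xy}$. By \eqref{past}, $Q(s_{-x}\circ b_0)=0$ for $x_d\ll0$. This expression is polynomial in $x$, so $Q(s_h\circ b(v[\xi]))=0$ for all $h$ and $\xi$. By Lemma \ref{L:pos}, $Q(s_h\circ\cdot)$ vanishes on $\G_+$. Thus $Q$ vanishes on $\G_\circ$.

We turn to c), and fix finitely many coordinates. Since $\T^+$ is a graded Hopf algebra with generators of positive degree, they lie in a finite-dimensional translation-invariant subspace, on which $\G$ acts by unitriangular matrices. Let $H$ be the closure of the group generated by the matrices of the $g_{xy}$. Each $g_{xy}$ is joined to $g_{xx}=0$ by a continuous path, so $H$ is connected. A closed connected group of unitriangular matrices is the exponential of its Lie algebra, and hence algebraic. By b), $H$ contains the matrices of all elements of $\G_\circ$. The chosen coordinates are matrix coefficients, and c) follows.

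For a), take $\tau$ in the predual of $\tilde\T_i^*$ and apply Proposition \ref{P:rel} to $P(J)=\langle J_i^{(\n)},\tau\rangle$. Since
\[
\langle X_1\cdots X_jX_0,P\rangle=\big\langle X_1\cdots X_j\pi^{(\n)}_{X_0,i},\tau\big\rangle ,
\]
we find that $\V_i$ is the closed span of all $\partial_x^\n v_i[\xi](0)$. By \eqref{transl} and the shift invariance of $\V_i$,
\begin{equation}\label{Vv}
\V_i=\overline{\mathrm{span}}\,\{v_i[\xi](y)\}_{\xi,y}.
\end{equation}
Since $g_x\in\G_\circ$, it follows from \eqref{inv} that $\Pi_{x,i}(y)\in\T^*_{\circ,i}$.

Conversely, let $\tau$ annihilate all $\Pi_{x,i}(y)$. Taking $\xi=0$, we see that $\tau$ annihilates $p_i(y)$, and hence $\bar\T_i^*$. For $x_d\ll0$, we may replace $\Pi_x$ by $p(\cdot-x)+S^*_{-x}v$ when testing with $\tau$. So the polynomial $x\mapsto\langle S^*_{-x}v_i(y),\tau\rangle$ vanishes identically. Setting $x=0$ and using \eqref{Vv}, we see that $\tau$ annihilates $\V_i$.
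\end{proof}

\subsection{Multiplicative noise and counter-terms}\label{S:mult}
\begin{lemma}\label{L:cons}
Suppose that $i\notin I_\xi$ or $\alpha_i\le\varsigma_i$. Then $\Gamma_g^*E_i[p]=E_i[p](\cdot+h)$ for all $g=(h,\varpi)\in\G_\circ$. In particular,
\[
E_i[\Pi_x]=E_i[p](\cdot-x)+\xi_i .
\]
\end{lemma}

\begin{proof}
By \eqref{icov} and \eqref{laur}, $X_{\ell,r}E[p]=f_r\mathbf e_\ell$, which does not depend on the variables $\z$. Hence $[\g,\g]$ annihilates $E[p]$. A generator of positive degree with $\ell=i$ has $r<\alpha_i-\varsigma_i\le0$, so that $f_r=0$. Thus $\g_+$ annihilates $E_i[p]$. Both claims now follow from \eqref{cov} and \eqref{pre}.
\end{proof}

Since $E[p]$ is supported on $N(\beta)=0$, the lemma shows for \eqref{ql} with $\alpha\le2$ that the components of $\Pi_x$ with $N(\beta)\ge1$ solve the hierarchy of \cite{LOT} exactly.

A term that is multiplied by a noise $\xi_\ell$ of homogeneity $\alpha_\ell\le0$ fits into \eqref{sys}: we add a component $\ell\notin I_0$ with the equation $u_\ell=\xi_\ell$, so that $L_\ell=1$ and $F_\ell=0$. For $a(u)\xi$, we take $N_\ell=1$ and $\alpha_\ell=\alpha-2$. A counter-term for \eqref{ql} is a term $c_\gamma(x)\z^\gamma[u]$ with $c_\gamma\in C_c^\infty$, $[\gamma]\ge1$ and $|\gamma|\le2$. For it we take $\xi_\ell=c_\gamma$, $N_\ell=[\gamma]+1$ and $\alpha_\ell=|\gamma|-2$.

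Let $\mathsf R$ be the map that forgets the added components and sets their variables $\z_{\ell,\n}$ to zero. It takes us back to the original $(a,p)$-space, and $\mathsf R\Pi_x$ is the centered model of the equation with multiplicative noises.

\begin{corollary}
Theorem \ref{T1} holds for the model $\mathsf R\Pi_x$, with $\mathsf R\T_\circ^*$, $\mathsf R\G_\circ$ and $\mathsf R\mathsf L_\circ$ in place of $\T_\circ^*$, $\G_\circ$ and $\mathsf L_\circ$.
\end{corollary}

\begin{proof}
Since $E_\ell[p]=p_\ell$, Lemma \ref{L:cons} gives $\varpi_\ell=0$ on $\G_\circ$. Hence $\mathsf R\Gamma_g^*=\Gamma^*_{\mathsf Rg}\mathsf R$. So $\mathsf R$ is a homomorphism on $\G_\circ$, and it commutes with $\exp$. The images $\mathsf R\overline{\g_+}$ and $\mathsf R\V_i$ are closed, graded and shift invariant, and they satisfy \eqref{inv}. This is all that was used for \textit{i)}--\textit{iii)}. Part \textit{iv)} follows by applying the continuous linear map $\mathsf R$.
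\end{proof}

\section{The case of the quasi-linear equation}\label{S6}

We now specialize to \eqref{ql}. We write $\eta=(\kappa,\omega)$ and
\[
q:=\z_{(1,0)},\quad\mu:=1+\z_0,\quad\Omega:=\omega-\mu\kappa^2,\quad B:=2\z_1\z_{(2,0)},\quad D:=D^{(\0)}.
\]
Let $\sP_j$ be the space of series in the variables $\z_k$ alone with $[\gamma]=j$, so that $\sP_0=\R[[\z_0]]$. On $\sP_j$ we have $\partial_1=qD$.

\subsection{The generators}
Let $\sigma:=w(\eta)|_{x=0}$. By \eqref{shift}, $w^{(\n)}=\frac1{\n!}(\eta+\partial)^\n\sigma$, and \eqref{lin} turns into
\[
\big(\omega+\partial_2-\mu(\kappa+\partial_1)^2-B\big)\sigma=1 .
\]
We split $\sigma=\sum_m\sigma_m$ according to $m(\beta)$ and obtain
\begin{equation}\label{sig}
\begin{gathered}
\sigma_0=\Omega^{-1},\qquad\sigma_1=2\mu\kappa^3\Omega^{-3}\z_1q,\\
\Omega\sigma_2=2\mu\kappa\,\partial_1\sigma_1+\mu\partial_1^2\sigma_0-\partial_2\sigma_0+B\sigma_0 .
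\end{gathered}
\end{equation}
Note that $\kappa\sigma_1=\mu\sigma_0''\z_1q$ and $\partial_1\sigma_0=\sigma_0'\z_1q$. The series $\sigma_0$ have the closed span $\sP_0$, also when we restrict to $\kappa\ne0$.

Let $\g_{N,\rho}$ be the closure of the part of $\g$ that is supported on $N(\beta)=N$ and $m(\beta)-|\n|=\rho$. Its degree is $N\alpha+\rho$. The bracket adds both indices, and $\overline{\g_+}$ is the product of the $\g_{N,\rho}$ of positive degree. For $X\in\g_{N,0}$ we have $\pi_X^{(\0)}=f$ and $\pi_X^{(1,0)}=gq$, with $(f,g)\in\sP_{N-1}\times\sP_N$. By \eqref{br},
\begin{equation}\label{fg}
[(f,g),(\tilde f,\tilde g)]=(fD\tilde f-\tilde fDf,\ fD\tilde g-\tilde fDg).
\end{equation}

\begin{lemma}\label{L:low}
i) The pairs $(f,g)$ coming from $\g_{1,0}$ are the $Y_\varphi:=(\varphi,(\mu\varphi')'\z_1)$ with $\varphi\in\sP_0$. For $N\ge2$, all pairs come from $\g_{N,0}$.

ii) For $N\ge1$, the map $X\mapsto\pi_X^{(\0)}$ from $\g_{N,1}$ to $\sP_Nq$ is onto, and so is the map $X\mapsto\pi_X^{(1,0)}$ from $\g_{N,-1}$ to $\sP_{N-1}$.
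\end{lemma}

\begin{proof}
{\sc Step 1}. The case $N=1$. The generator with $\rho=0$ has $\pi^{(\0)}=\sigma_0$ and $\pi^{(1,0)}=\kappa\sigma_1+\partial_1\sigma_0=(\mu\sigma_0')'\z_1q$. The one with $\rho=1$ has $\pi^{(\0)}=\sigma_1$. The one with $\rho=-1$ has $\pi^{(\0)}=0$ and $\pi^{(1,0)}=\kappa\sigma_0$. Taking closed spans proves the lemma for $N=1$. We fix $W_\varphi\in\g_{1,-1}$ with $\pi^{(1,0)}=\varphi$, and $Z\in\g_{1,1}$ with $\pi^{(\0)}=\z_1q$.

\medskip
{\sc Step 2}. Part \textit{i)} for $N=2$. Write $f=\chi\z_1$ and $g=\chi_1\z_1^2+2\chi_2\z_2$, with $\chi,\chi_1,\chi_2\in\sP_0$. By \eqref{fg}, the bracket $[Y_\varphi,Y_\psi]$ has
\[
\chi=\varphi\psi'-\psi\varphi',\qquad\chi_1=\varphi(\mu\psi')''-\psi(\mu\varphi')'',\qquad\chi_2=(\mu\chi)' .
\]
With $\varphi=1$ we reach every $\chi$. If $\tilde\psi'=\mu\psi'-\psi$, then $[Y_\mu,Y_\psi]-[Y_1,Y_{\tilde\psi}]$ has $\chi=\chi_2=0$ and $\chi_1=-\mu\psi''$, which is arbitrary. So we reach all triples with $\chi_2=(\mu\chi)'$.

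To remove this constraint, we use $[W_\varphi,Z]$. For reasons of homogeneity, there is a $\theta\in\sP_0$ such that
\[
\pi_Z^{(1,0)}\in\theta\z_2q^2+\sP_0\z_1^2q^2+\sum_{|\n|=2}\sP_0\z_1\z_\n,
\]
and $\pi^{(\n)}_{W_\varphi}\in\sP_0\z_1q$ for $|\n|=2$. By \eqref{br}, $[W_\varphi,Z]$ has $\chi=\varphi$ and $\chi_2=\theta\varphi$. Hence $\chi_2-(\mu\chi)'=(\theta-1)\varphi-\mu\varphi'$. Since $\mu$ is invertible, this takes every value in $\sP_0$.

\medskip
{\sc Step 3}. Part \textit{i)} for $N>2$. We first note that
\begin{equation}\label{DP}
\sP_{j+1}=D\sP_j+\z_1\sP_j .
\end{equation}
Indeed, $\sP_{j+1}=\sum_{k\ge1}\z_k\sP_{j+1-k}$. The identity $(k+1)\z_{k+1}g=D(\z_kg)-\z_kDg$ shows, by induction in $k$, that each summand lies in the right-hand side.

Suppose that all pairs are reached at some order $N\ge2$. By \eqref{fg}, $[Y_\varphi,(0,g)]=(0,\varphi Dg)$. So at order $N+1$ we reach $(0,Dg)$ and $(0,D(\z_0g)-\z_0Dg)=(0,\z_1g)$. By \eqref{DP} we reach all of $\{0\}\times\sP_{N+1}$. The first component of $[Y_1,(f,0)]$ is $Df$, and that of $[Y_1,(\z_0f,0)]-[Y_{\z_0},(f,0)]$ is $2\z_1f$. By \eqref{DP}, all first components are reached as well.

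\medskip
{\sc Step 4}. Part \textit{ii)} for $N\ge2$. Let $X\in\g_{N,0}$ have the pair $(f,g)$. By \eqref{ad}, $[\partial_1,X]\in\g_{N,1}$ has $\pi^{(\0)}=(Df-g)q$, which is arbitrary by \textit{i)}. By \eqref{br}, $[X,W_\varphi]\in\g_{N+1,-1}$ has $\pi^{(1,0)}=fD\varphi-\varphi g$. For $N=1$ and the pair $Y_1$, this is $\varphi'\z_1$, an arbitrary element of $\sP_1$. For $N\ge2$, $f=0$ and $\varphi=1$, it is $-g$, an arbitrary element of $\sP_N$.
\end{proof}

For $\alpha<1$, the element $W_\varphi$ has negative degree. Step 2 thus shows that the generators of positive degree alone do not generate $\g_+$.

\subsection{Comparing $(\T_\circ,\G_\circ)$ with $(\T,\G)$}
\begin{proof}[Proof of Theorem \ref{T2}]
{\sc Step 1}. Proof of \textit{i)}. The space $\V$ contains $\pi_X^{(\0)}$ for all $X\in\g_{N,\rho}$. By Lemma \ref{L:low}, it contains all of $\tilde\T^*$ with $m(\beta)\le1$. All other indices of $\tilde\T^*$ have $|\beta|\ge2+\alpha$. This proves injectivity.

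A series with $N(\beta)=1$ and $m(\beta)=2$ can be written uniquely as
\[
c_1\partial_1^2\z_0+c_2(\partial_1\z_0)^2+c_3B+c_4\partial_2\z_0,\qquad c_1,\dots,c_4\in\sP_0,
\]
because $\partial_1\z_0=\z_1q$, $\partial_1^2\z_0=2\z_2q^2+B$ and $\partial_2\z_0=\z_1\z_{(0,1)}$. By \eqref{V}, the corresponding part of $\V$ lies in the closed span of $\sigma_2$, $\partial_1\sigma_1$, $\partial_1^2\sigma_0$ and $\partial_2\sigma_0$. We claim that these all satisfy
\begin{equation}\label{rel2}
6(c_1'-c_2)=\mu^2c_3'''+5\mu c_3''+3c_3' .
\end{equation}
The series $\partial_1\sigma_1$ and $\partial_1^2\sigma_0$ are of the form $\partial_1(c\,\partial_1\z_0)$, so they have $c_2=c_1'$ and $c_3=0$. The series $\partial_2\sigma_0$ has $c_1=c_2=c_3=0$. For $\sigma_2$, we obtain from \eqref{sig} that $c_3=\Omega^{-2}$ and
\begin{align*}
c_1&=4\mu^2\kappa^4\Omega^{-4}+\mu\kappa^2\Omega^{-3}=\tfrac23\mu^2c_3''+\tfrac12\mu c_3',\\
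c_2&=12\mu^2\kappa^6\Omega^{-5}+6\mu\kappa^4\Omega^{-4}=\tfrac12\mu^2c_3'''+\mu c_3'' .
\end{align*}
This gives \eqref{rel2}. In particular $\z_1^2q^2\notin\V$, and this monomial has homogeneity $2+\alpha$.

\medskip
{\sc Step 2}. Proof of \textit{ii)}. A coordinate with $|\n|<|\beta|<2$ has $m(\beta)\le1$ and $\n\in\{\0,(1,0)\}$. So it is among those treated in Lemma \ref{L:low}. Hence the truncation of $\overline{\g_+}$ to $|\beta|<2$ is the subspace defined by \eqref{hidden}.

For positive $X$ and $\pi$, the component $(X\pi)_\beta$ involves only components of $\pi_X$ and $\pi$ of homogeneity less than $|\beta|$. Indeed, each contribution has $|\beta|=|\beta'|+|\gamma|-|\n|$, where it comes from $\pi^{(\n)}_{X,\beta'}$ and from a monomial $\z^\gamma$ of $\pi$ with $D^{(\n)}\z^\gamma\ne0$; then both $|\beta'|$ and $|\gamma|$ exceed $|\n|$. Thus $\exp$ induces a bijection of the truncated positive tilts, and so does $S_h^*$.

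The map $\exp$ does not change coordinates with $N(\beta)=1$. The map $S_h^*$ does not change $\varphi$. It changes $\psi$ only through the part of $\pi^{(1,0)}$ in $\sP_0$, which vanishes because $\alpha<1$. Since $s_h\circ\exp X=(h,S_h^*\exp X)$, the claim follows.

Counter-terms enlarge the set of models, but they do not affect the components with $N(\beta)=1$. Both \eqref{hidden} and \eqref{rel2} involve only these. By Theorem \ref{T1} \textit{iv)} and its corollary, \textit{i)} and \textit{ii)} therefore persist.

\medskip
{\sc Step 3}. Proof of \textit{iii)}. A partition $m=n_1+\dots+n_j$ gives rise to the monomial $\z_1^{N-1+j}\z_{(n_1,0)}\cdots\z_{(n_j,0)}$. This proves the lower bound.

By \eqref{Vv} and \eqref{sup}, the dimension in question is at most that of the span of the coefficients of $\epsilon_1\cdots\epsilon_N$ in the components $(v_N)_\beta$. Such a coefficient is $e^{(\eta_1+\dots+\eta_N)\cdot x}$ times a polynomial in $x$ of degree at most $m$. Each of its terms arises from one application of $L^{-1}$ per noise and one per factor $\z_k$ of $\z^\beta$. As there is no factor $\z_0$, these are at most $m+2N$ applications. Each contributes at most $L(\eta_S)^{m+1}$ to the denominator, for some $S$. Hence
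\[
\prod_{S\ne\emptyset}L(\eta_S)^{(m+1)(m+2N)}
\]
is a common denominator. By scaling, as in Lemma \ref{L:gen}, the coefficient of $x^\n$ is homogeneous in $\be$ of degree $|\n|-m-2N<0$. So the numerators are polynomials of degree at most $C_N(1+m)^2$ in the $2N$ frequency variables, and of degree at most $m$ in the two space-time variables. They span a space of dimension at most $C_N(1+m)^{4N+2}$.
\end{proof}

\end{document}
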